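\documentclass[10pt,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{scheme}{Scheme}

\newcommand{\ave}{\mathcal{E}}
\newcommand{\Eve}{\mathbb{E}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Rq}{R_{\textnormal{quantum}}}
\newcommand{\Rc}{R_{\textnormal{coh}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Laser Light Attains the Secret-Key Capacity\\ of a High-Loss Optical Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much secret key can be distributed over a lossy optical channel when the sender has only laser light, that is, coherent states. At small transmissivity $\eta$ the secret-key capacity is about $\eta$ nats per mode, whereas the best known laser protocols reach about $\eta/2$. We show that no linear-optical receiver improves on $\eta/2$ to first order. We then show that a receiver which processes several photons jointly closes the gap: laser light achieves a fraction $1-O(\log\log(1/\eta)/\log(1/\eta))$ of the capacity, uniformly over all constraints on the mean photon number, with composable security against a general adversary. In particular, at mean photon number $\ave$ the photon efficiency of laser light tends to $\log(1+1/\ave)$, which is also the limit for arbitrary quantum light. The scheme is explicit. The receiver uses gate teleportation to multiply Gaussian matrices carried by the detected photons, and the eavesdropper's information about the product decays exponentially in the number of factors.
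\end{abstract}

\begin{IEEEkeywords}
Coherent states, joint detection, key distribution, optical communication, photon efficiency.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{wo} terminals connected by a noisy channel and by an authenticated public channel can generate a key whose secrecy needs no computational assumption \cite{maurer,ac}. If the noisy channel is quantum, they can also test for interference by an eavesdropper \cite{bb84}. In practice the channel is optical, and its main impairment is loss: a small fraction $\eta$ of the light sent by Alice reaches Bob, and the rest must be assumed to reach Eve.

The best key rate over this channel is known when Alice may send arbitrary quantum states. It is of order $\eta$ \cite{tgw}, and without an energy constraint it equals $-\log(1-\eta)\approx\eta$ nats per mode \cite{pgbl,plob}. The capacity under a constraint on the mean photon number was found recently by Pirandola \cite{pirandola26} and by Falco \emph{et al.} \cite{falco26}. The known capacity-achieving protocols all use nonclassical light, either squeezed or entangled \cite{pgbl,plob,winnel}.

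Most transmitters, however, are modulated lasers, and these have so far performed worse. Gaussian modulation with homodyne or heterodyne detection \cite{grosshans,weedbrook} yields about $\eta/2$ nats per mode at high loss, and decoy-state protocols \cite{lmc} yield less; see the comparison in \cite{plob}. We know of no earlier laser protocol with a coefficient above $1/2$. A related gap appears at low mean photon number $\ave$. Kochman, Wang, and Wornell \cite{kww} showed that single photons provide $\log(1/\ave)$ secret nats per received photon, while coherent states with direct detection provide about $\log\log(1/\ave)$ fewer. Their analysis treats a passive eavesdropper and leaves the general adversary open. These results raise the question of whether optimal key distribution requires nonclassical light.

We show that at high loss it does not. As $\eta\downarrow0$, the ratio between the key rate of laser light and the full quantum secret-key capacity tends to one, uniformly in $\ave$, even against a general adversary. We also show that the factor $1/2$ cannot be improved by any receiver built from linear optics, photon counters, and homodyne detectors. The gap is therefore due to the receiver.

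Our scheme has several precedents in its parts. Nondestructive measurement of the total photon number is used with entangled light in \cite{winnel}. In \cite{rrdps} the receiver's random choice determines which function of the signal becomes the key. In \cite{dkl} qubits from several laser pulses are merged into one well-hidden qubit. We also use gate teleportation \cite{gc} and the Hadamard-transform receiver of \cite{guha}. The new elements are the use of a product of Gaussian matrices to merge many photons into one high-dimensional state, and a bound with the optimal exponent on Eve's quantum information about that product.

Sections~\ref{sec:notation} and~\ref{sec:setting} fix the notation and the model. Section~\ref{sec:linear} treats linear-optical receivers. Section~\ref{sec:main} contains the scheme and the main theorem, and Section~\ref{sec:ext} extends them to background noise and to an eavesdropper who collects only part of the lost light. Section~\ref{sec:discussion} discusses what remains open. The longer proofs are in the appendices.

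\section{Notation}\label{sec:notation}

Logarithms are natural. We write $H$, $I$, and $D(\cdot\|\cdot)$ for entropy, mutual information, and relative entropy, whether classical or quantum. Expectation is denoted by $\Ex$, and Eve's quantum system by $\Eve$.

For a complex array $\alpha$, the ket $\ket{\alpha}$ is the product of coherent states whose amplitudes are the entries of $\alpha$. Vectors in $\C^n$ are written without kets and need not be normalized, and $e_i$ denotes a standard basis vector. The one-photon subspace of $n$ modes is identified with $\C^n$.

A \emph{standard Gaussian} array has independent entries of density $e^{-|z|^2}/\pi$ on $\C$. Its law is denoted by $\gamma$. Two such arrays are \emph{$r$-correlated}, where $r\in\C$ and $|r|\le1$, if $Z=rZ'+\sqrt{1-|r|^2}\,Z''$ with $Z',Z''$ independent and standard Gaussian. Constants hidden in $O(\cdot)$ are universal.

\section{Problem Setting}\label{sec:setting}

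\subsection{Channel and Protocols}

The pure-loss channel of transmissivity $\eta\in(0,1)$ is a beamsplitter with vacuum at its second input:
\begin{equation}\label{eq:bs}
\ket{\alpha}\mapsto\ket{\sqrt\eta\,\alpha}^{\mathbb B}\otimes\ket{\sqrt{1-\eta}\,\alpha}^{\Eve}.
\end{equation}
Alice uses it $k$ times and sends at most $k\ave$ photons in expectation. Alice and Bob have a common phase reference and may exchange any finite number of finite-valued messages over an authenticated public channel. They finally abort or output keys $S_A,S_B\in\mathcal S$. The rate is $k^{-1}\log|\mathcal S|$, and the \emph{photon efficiency} is the rate divided by $\eta\ave$. This is Model~C of \cite{kww}. We write $\ave=\infty$ when the energy is unconstrained.

In a \emph{laser protocol} Alice is classical. She has a private random variable $X$ with a finite alphabet. Her messages, her key, and the amplitudes of the coherent states she sends are functions of $X$ and of the earlier messages. Bob may perform any quantum operation.

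\subsection{Passive and General Adversaries}

A \emph{passive} Eve receives $\Eve$ and the public messages. A \emph{general} Eve also replaces the channel: she receives all of Alice's light, processes it jointly, and supplies Bob's modes.

A protocol is $\epsilon$-secure against a given Eve if its final state is within trace distance $\epsilon$ of the ideal one. In the ideal state, unless the protocol aborted, $S_A$ and $S_B$ are replaced by a common uniform key independent of Eve. A rate is achievable against a passive Eve if $\epsilon$ and the abort probability on the channel \eqref{eq:bs} both vanish as $k\to\infty$. It is achievable against a general Eve if, in addition, $\epsilon$ vanishes uniformly over all attacks.

Let $\Rc(\eta,\ave)$ be the supremum of the rates achievable by laser protocols against a \emph{general} Eve.

\subsection{The Quantum Limit}

Let $\Rq(\eta,\ave)$ be the supremum of the rates achievable by arbitrary adaptive quantum protocols against a passive Eve, so that $\Rc\le\Rq$. With $g(x)=(x+1)\log(x+1)-x\log x$, it is proved in \cite{pirandola26,falco26} that
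\begin{equation}
\Rq(\eta,\ave)=g(\ave)-g\bigl((1-\eta)\ave\bigr),
\end{equation}
and in \cite{plob} that $\Rq(\eta,\infty)=-\log(1-\eta)$. Since $g'(x)=\log(1+1/x)$ is decreasing and $xg'(x)$ is increasing,
\begin{equation}\label{eq:qbounds}
\log\Bigl(1+\frac1\ave\Bigr)\le\frac{\Rq(\eta,\ave)}{\eta\ave}\le\frac1{1-\eta}\log\Bigl(1+\frac1\ave\Bigr).
\end{equation}

\section{A Point of Reference: Linear-Optical Receivers}\label{sec:linear}

Call Bob's receiver \emph{linear-optical} if it consists of finitely many steps of the following kinds: storing modes, adding ancillary modes in coherent states, applying a passive interferometer or a displacement, and destructively measuring a mode by photon counting or by homodyne detection. Each step may depend on Bob's private randomness, his earlier outcomes, and the public messages. The class includes the receivers of \cite{grosshans,weedbrook,lmc,kww,rrdps}.

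\begin{proposition}\label{prp:linear}
For every $\ave\in(0,\infty]$, a laser protocol with a linear-optical receiver achieves at most $\frac{\eta}{2(1-\eta)}$ nats per channel use, even against a passive Eve.
\end{proposition}

The proof is in Appendix~\ref{app:linear}. Gaussian modulation with homodyne detection approaches the rate $-\frac12\log(1-\eta)$ \cite{grosshans}, so it is optimal in this class up to $O(\eta^2)$.

\section{Key Distribution with a Joint Receiver}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
There are universal constants $C,\eta_0>0$ such that, for all $\eta\le\eta_0$ and all $\ave\in(0,\infty]$,
\begin{equation}\label{eq:main}
1-C\,\frac{\log\log(1/\eta)}{\log(1/\eta)}\le\frac{\Rc(\eta,\ave)}{\Rq(\eta,\ave)}\le1 .
\end{equation}
In particular, $\Rc(\eta,\infty)/\eta\to1$ as $\eta\downarrow0$, and for every finite $\ave$ the photon efficiency satisfies
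\begin{equation}\label{eq:pe}
\lim_{\eta\downarrow0}\frac{\Rc(\eta,\ave)}{\eta\ave}=\log\Bigl(1+\frac1\ave\Bigr).
\end{equation}
\end{theorem}

No $\log\log(1/\ave)$ term appears in \eqref{eq:pe}. This is consistent with \cite[Prop.~3]{kww}, which concerns direct detection and lets $\ave\downarrow0$ at fixed $\eta$.

\subsection{The Scheme}

The idea is as follows. A single photon spread over many modes carries Alice's amplitudes in its wavefunction, and we read these amplitudes as a list of matrices. By teleporting a small quantum memory through the photon, Bob applies the matrices to the memory. After $j$ photons, the state of the memory is determined by $d$ products of $j$ matrices each. Alice knows these products exactly. Eve can estimate each matrix with squared correlation
\begin{equation}\label{eq:q}
q\triangleq\frac{(1-\eta)\ave}{1+\ave},
\end{equation}
and multiplying her estimates gives squared correlation only $q^j$. We shall prove that no quantum measurement does much better. Hence Eve knows little about the memory if $d$ is somewhat smaller than $q^{-j}$, and Alice can use the memory to convey $\log d\approx j\log(1/q)$ secret nats.

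The parameters are positive integers $j,h,m,d$, where $h$ divides $m$ and $d$ is a power of two. Let $\mathcal T=\mathbb F_2^{\log_2d}$. Fix a finite set of unit vectors in $\C^h$ that is closed under negation, and let $u(f)$ be the element nearest to $f/\|f\|$. We take the set fine enough that
\begin{equation}\label{eq:net}
\re\bigl(u(f)^\dagger f\bigr)\ge\Bigl(1-\frac1{2h}\Bigr)\|f\|,\qquad f\in\C^h.
\end{equation}
Ties, and the case $f=0$, are resolved arbitrarily. Outside a null set, $u$ is continuous and $u(-f)=-u(f)$.

\begin{scheme}\label{sch}\mbox{}
\begin{enumerate}
\item The channel uses are divided into frames of $b\triangleq dm^2$ modes, labeled by $\mathcal T\times\mathbb Z_m\times\mathbb Z_m$. In each frame Alice sends $\ket{\sqrt\ave\,Z}$ for a fresh standard Gaussian array $Z$. We view $Z$ as a list $(Z_t)_{t\in\mathcal T}$ of $m\times m$ matrices.

\item In each frame Bob measures the projector onto the one-photon subspace $\C^d\otimes\C^m\otimes\C^m$. He announces the frames in which he finds exactly one photon. These \emph{selected} frames are collected into groups of $j$, and the remaining steps are carried out for each group.

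\item Bob prepares a memory $\C^d\otimes\C^m$ in the state $d^{-1/2}\sum_te_t\otimes e_0$. For $i=1,\ldots,j$ he absorbs the $i$th photon as follows. He adds the first register of the memory to the first register of the photon and measures the latter, obtaining $s_i\in\mathcal T$. He measures the second register of the memory and the third register of the photon in the Bell basis $\{m^{-1/2}\sum_cW^\dagger e_c\otimes e_c\}$, where $W$ ranges over the $m^2$ Weyl unitaries, obtaining $W_i$. The second register of the photon becomes the second register of the memory.

\item Bob divides the coordinates of $\C^m$ into blocks of size $h$ and measures which block the memory occupies. Let $\Pi\colon\C^m\to\C^h$ be the restriction to that block. He announces $\Pi$ and all the $s_i$ and $W_i$.

\item With $Z^{(i)}$ the array of the $i$th frame of the group, Alice computes for each $t\in\mathcal T$
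\begin{equation}\label{eq:U}
U_t=u\bigl(\Pi\,Z^{(j)}_{t+s_j}W_j\cdots Z^{(1)}_{t+s_1}W_1e_0\bigr).
\end{equation}
She draws a raw key $K$ uniformly from $\mathcal T$ and announces $V_t=(-1)^{K\cdot t}U_t$ for all $t$.

\item Bob measures the projectors onto the orthonormal vectors
\begin{equation}
\varphi_y=\frac1{\sqrt d}\sum_t(-1)^{y\cdot t}\,e_t\otimes V_t,\qquad y\in\mathcal T .
\end{equation}
His raw key $Y$ is the outcome, or $0$ if he finds none of these vectors.
\end{enumerate}
\end{scheme}

Step~3) uses only Clifford operations, and none of its outcomes is discarded. Information reconciliation and privacy amplification are added in Section~\ref{sec:general}.

\subsection{The Key Contained in One Group}

Let $M$ denote the public messages for one group, and let $\Eve$ be the light that a passive Eve receives from its frames.

\begin{proposition}\label{prp:group}
There is a universal constant $L_0$ with the following property. Suppose that $L\triangleq j\log(1/q)\ge L_0$ and $1-q\ge1/(50L)$. Let $d$ be the largest power of two not exceeding $e^L/L^3$, and let
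\begin{equation}\label{eq:params}
h=\Bigl\lceil\frac L{\log L}\Bigr\rceil,\qquad
m=\begin{cases}h,&j=1,\\ h\lceil e^{7L}\rceil,&j\ge2.\end{cases}
\end{equation}
Then
\begin{equation}\label{eq:two}
\Pr[Y\ne K]\le\frac3h,\qquad I(K;M,\Eve)\le2,
\end{equation}
and consequently
\begin{equation}\label{eq:delta}
H(K|M,\Eve)-H(K|Y)\ge L-6\log L-4 .
\end{equation}
\end{proposition}

The proof rests on a lemma about a single product. For $m\times m$ matrices $A=(A_1,\ldots,A_j)$ define
\begin{equation}\label{eq:f}
v_0=e_0,\qquad v_i=\frac{A_iv_{i-1}}{\sqrt m},\qquad f(A)=\Pi A_jv_{j-1}.
\end{equation}
Under $\gamma$, the vector $A_iv_{i-1}/\|v_{i-1}\|$ is standard Gaussian and independent of $A_1,\ldots,A_{i-1}$. Therefore
\begin{align}
\Ex\|v_i\|^2&=1,&\Ex\|v_i\|^4&=(1+1/m)^i,\label{eq:vmom}\\
\Ex\|f\|^2&=h,&\Ex\|f\|^4&=h(h+1)(1+1/m)^{j-1}.\label{eq:fmom}
\end{align}

\begin{lemma}\label{lem:leak}
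Let $A$ be standard Gaussian, let $U=u(f(A))$, and let the system $\Eve_0$ be in the state $\ket{\sqrt N\,A}$, where $N=q/(1-q)$. Put $L=j\log(1/q)$. If $m\ge j$ and $h^2e^{-L}\le1/4$, then
\begin{equation}\label{eq:leak}
I(U;\Eve_0)\le8(1+L)h^2e^{-L}+\frac{10h}{(1-\sqrt q)^{2h+1}}\sqrt{\frac{j-1}m}.
\end{equation}
\end{lemma}

The lemma is proved in Appendix~\ref{app:leak}. The exponent in the first term is essential: a bound of order $e^{-L/2}$ would give only half of the capacity.

\begin{proof}[Proof of Proposition~\ref{prp:group}]
Note that $j\le L/(1-q)\le50L^2$. For large $L_0$ we thus have $(j-1)/m\le1/h$, and the hypotheses of Lemma~\ref{lem:leak} hold.

We first find the state after Step~4). The one-photon component of Bob's state in a frame is $e^{-\eta\ave\|Z\|^2/2}\sqrt{\eta\ave}\,Z$. Multiplying the law of $Z$ by $e^{-\eta\ave\|Z\|^2}$ gives, up to a constant, the law under which $G\triangleq\sqrt{1+\eta\ave}\,Z$ is standard Gaussian. Eve's state is $\ket{\sqrt N\,G}$ with
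\begin{equation}
N=\frac{(1-\eta)\ave}{1+\eta\ave}=\frac q{1-q}.
\end{equation}
When a photon in the unnormalized state $G$ is absorbed with outcomes $(s,W)$, the memory changes according to
\begin{equation}
\sum_te_t\otimes x_t\;\mapsto\;\frac1{\sqrt m}\sum_te_t\otimes G_{t+s}Wx_t .
\end{equation}

Fix Bob's announcements, and put
\begin{equation}
A^t=\bigl(G^{(i)}_{t+s_i}W_i\bigr)_{i=1}^j,\quad f_t=f(A^t),\quad F=\sum_te_t\otimes f_t .
\end{equation}
The change of variables from $(G^{(i)})_i$ to $\mathbf A=(A^t)_t$ is unitary. It preserves $\gamma$, and Eve can apply it to her modes with an interferometer. Since $\Ex_\gamma\|F\|^2=dh$, the conditional state of Alice's variable $\mathbf A$, Bob's memory, and Eve's light is
\begin{equation}\label{eq:state}
\gamma(\mathrm d\mathbf A)\;\frac{FF^\dagger}{dh}\otimes\bigotimes_t\proj{\sqrt N\,A^t}.
\end{equation}
Moreover, $U_t=u(f_t)$. The bounds below hold for every value of Bob's announcements.

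We next bound the error probability. We have $\varphi_K=d^{-1/2}\sum_te_t\otimes U_t$. By \eqref{eq:state}, Jensen's inequality, and \eqref{eq:net},
\begin{align}
\Pr[Y=K]&\ge\frac1{d^2h}\,\Ex_\gamma\Bigl|\sum_tU_t^\dagger f_t\Bigr|^2\nonumber\\
&\ge\Bigl(1-\frac1h\Bigr)\frac{(\Ex_\gamma\|f\|)^2}h .
\end{align}
H\"older's inequality gives $(\Ex\|f\|)^2\ge(\Ex\|f\|^2)^3/\Ex\|f\|^4$. With \eqref{eq:fmom} we obtain
\begin{equation}
\Pr[Y=K]\ge1-\frac2h-\frac{j-1}m\ge1-\frac3h .
\end{equation}

We now bound Eve's information. Tracing out Bob's memory in \eqref{eq:state} shows that $\mathbf A$ has density $d^{-1}\sum_\tau\|f_\tau\|^2/h$ with respect to $\gamma$. It can thus be generated by drawing $\tau\in\mathcal T$ uniformly and then drawing the $A^t$ independently, with law $\gamma$ for $t\ne\tau$ and with law $\gamma\|f\|^2/h$ for $t=\tau$. The index $\tau$ is independent of $K$, and we reveal it to Eve.

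Given $\tau$ and $K$, the announcements $V_t$ and Eve's light are in a product state $\bigotimes_t\omega_t^{K\cdot t}$. Here $\omega_t^0$ and $\omega_t^1$ are the joint states of $U_t$ and of $-U_t$, respectively, with $\ket{\sqrt N\,A^t}$. For any states $\sigma_t$, which may depend on $\tau$,
\begin{equation}
I(K;V,\Eve\,|\,\tau)\le\Ex\sum_tD\bigl(\omega_t^{K\cdot t}\big\|\sigma_t\bigr).
\end{equation}
For $t=\tau$ choose $\sigma_t=(\omega_t^0+\omega_t^1)/2$, so that the term is at most $\log2$. For $t\ne\tau$ choose the product of the two marginals of $\omega_t^0$. Since $U_t$ and $-U_t$ have the same law, the term equals $I(U;\Eve_0)$ for either sign. Hence
\begin{equation}
I(K;M,\Eve)\le\log2+d\,I(U;\Eve_0).
\end{equation}
After multiplication by $d$, the first term of \eqref{eq:leak} is $O(1/\log^2L)$. The second term vanishes if $j=1$. If $j\ge2$, we use $1-\sqrt q\ge1/(100L)$ to bound $d$ times the second term by
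\begin{equation}
e^L\cdot10h\,(100L)^{2h+1}\cdot\sqrt{50}\,L\,e^{-7L/2}=e^{-L/2+o(L)} .
\end{equation}
So $d\,I(U;\Eve_0)\le1$ for large $L_0$, which proves \eqref{eq:two}.

Finally, $H(K)=\log d\ge L-3\log L-\log2$, and Fano's inequality gives $H(K|Y)\le\log2+3L/h\le\log2+3\log L$. Together with \eqref{eq:two}, these imply \eqref{eq:delta}.
\end{proof}

\subsection{Secrecy with a General Adversary}\label{sec:general}

A \emph{finite round} is a laser protocol of the following form. Alice draws $x$ from a finite set and sends a coherent state $\ket{\alpha_x}$ of $\ell$ modes, with $\Ex\|\alpha_x\|^2\le\ell\ave$. Local operations and public messages $M$ then produce finite-valued raw keys $K$ at Alice and $Y$ at Bob.

\begin{proposition}\label{prp:general}
For every finite round,
\begin{equation}\label{eq:general}
\Rc(\eta,\ave)\ge\frac{H(K|M,\Eve)-H(K|Y,M)}\ell ,
\end{equation}
where the entropies are evaluated for the passive channel \eqref{eq:bs}.
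\end{proposition}

The reason is that Bob can test whether he receives the pure states $\ket{\sqrt\eta\,\alpha_x}$, and the only attack that always passes this test is beamsplitting. This observation is known for collective attacks \cite{heid}. Appendix~\ref{app:general} combines it with the postselection technique \cite{ckr,nahar}. The proposition also applies to the coherent-state pulse-position scheme of \cite{kww}, once the test is added.

\subsection{Proof of Theorem~\ref{thm:main}}

Bob's average state in each mode is thermal with mean photon number $\eta\ave$. A frame is therefore selected with probability
\begin{equation}\label{eq:p}
p=\frac{b\eta\ave}{(1+\eta\ave)^{b+1}}\ge b\eta\ave\bigl(1-2b\eta\ave\bigr).
\end{equation}
Let a round consist of $J$ frames. It contains at least $Jp/j-1$ complete groups in expectation. Given the set of selected frames, the groups are independent of each other and of the unused frames, so their contributions \eqref{eq:delta} add.

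To make the round finite, Alice rounds the real and imaginary parts of her Gaussian variables toward zero onto a finite grid, and uses the rounded values in Steps~1) and~5). This does not increase the energy. As the grid becomes finer and larger, the state of $(K,Y,M,\Eve)$ converges in trace norm to the one analyzed above. This follows from dominated convergence, because coherent states depend continuously on their amplitudes and \eqref{eq:U} is continuous almost everywhere. Since $K$ has a fixed finite alphabet, the conditional entropies in \eqref{eq:general} converge too \cite{winter}.

Apply Proposition~\ref{prp:general}, refine the grid, and let $J\to\infty$. Under the hypotheses of Proposition~\ref{prp:group} we obtain
\begin{equation}\label{eq:rate}
\frac{\Rc(\eta,\ave)}{\eta\ave}\ge(1-2b\eta\ave)\Bigl(1-\frac{6\log L+4}L\Bigr)\log\frac1q .
\end{equation}

It remains to choose $j$. Let $\Lambda=\log(1/\eta)$ be large, and suppose first that $\ave\le\Lambda$. Take
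\begin{equation}
j=\Bigl\lceil\frac\Lambda{40\log(1/q)}\Bigr\rceil .
\end{equation}
Then $L\ge\Lambda/40\ge L_0$ and $1-q\ge1/(1+\Lambda)\ge1/(50L)$, so Proposition~\ref{prp:group} applies. We check that $b\eta\ave$ is small.
\begin{itemize}
\item If $j=1$, then $q=e^{-L}$ is small, so $\ave\le1$ and $q\ge\ave/4$. Hence $b=dh^2\le1/q\le4/\ave$, and $b\eta\ave\le4\eta$.
\item If $j\ge2$, then $\log(1/q)<\Lambda/40$, so $L\le\Lambda/20$. Hence $b=dm^2\le e^{15L}\le\eta^{-3/4}$, and $b\eta\ave\le\Lambda\eta^{1/4}$.
\end{itemize}
In both cases the product of the first two factors in \eqref{eq:rate} is $1-O(\log\Lambda/\Lambda)$. Since $\log(1/q)\ge\log(1+1/\ave)$, comparison with \eqref{eq:qbounds} proves \eqref{eq:main} for $\ave\le\Lambda$.

If $\ave>\Lambda$, Alice sends only $\Lambda$ photons per mode. Because $\Lambda\log(1+1/\Lambda)\ge1-1/(2\Lambda)$, her rate is at least $\eta\,(1-O(\log\Lambda/\Lambda))$. On the other hand, $\Rq(\eta,\ave)\le-\log(1-\eta)\le\eta/(1-\eta)$. This completes the proof of \eqref{eq:main}, and \eqref{eq:pe} then follows from \eqref{eq:qbounds}. \hfill$\square$

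\section{Extensions}\label{sec:ext}

In this section Eve is passive and the energy is unconstrained.

\subsection{Background Noise}

Suppose that the channel adds $\nu\eta$ thermal photons per mode at its output, so that $\nu$ is the excess noise referred to the input. Eve holds the entire environment, including the purification of the noise. Bob could add such noise himself, so the capacity is at most $-\log(1-\eta)$. The next proposition shows that the gain over $\eta/2$ survives a level of excess noise that does not depend on $\eta$.

\begin{proposition}\label{prp:noise}
For all sufficiently small $\nu>0$, laser protocols achieve rates $R(\eta)$ on this channel with
\begin{equation}
\liminf_{\eta\downarrow0}\frac{R(\eta)}\eta\ge1-O\bigl(\sqrt{\nu\log(1/\nu)}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The channel is a pure-loss channel of transmissivity $\eta'=\eta/\Gamma$ followed by a quantum-limited amplifier of gain $\Gamma=1+\nu\eta$. Eve holds the lost light and the amplifier's idler modes. Take $n=\lceil\sqrt{\log(1/\nu)/\nu}\,\rceil$, $\ave=n$, and $j=n^2$. Define $q$ by \eqref{eq:q} with $\eta'$ in place of $\eta$, and choose the other parameters as in Proposition~\ref{prp:group}. For small $\eta$ we have $L\in[n-1,n]$, so that proposition applies, and $b$ stays bounded as $\eta\downarrow0$.

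If a frame enters the amplifier in the state $\ket\beta$, the component of the output with one photon at Bob is
\begin{equation}
\frac{e^{-\|\beta\|^2/2}}{\Gamma^{(b+1)/2}}\Bigl(\beta\otimes\ket0+\sqrt{\Gamma-1}\sum_ie_i\otimes e_i\Bigr),
\end{equation}
where the second factor describes the idlers. Averaged over $\beta=\sqrt{\eta'\ave}\,Z$, the two terms have squared norms $b\eta\ave(1+o(1))$ and $b\eta\nu(1+o(1))$. Hence all idlers of a group are in vacuum except with probability $\epsilon\le j\nu/\ave+o(1)=\nu n+o(1)$. Conditional on vacuum, the state is the one analyzed in Proposition~\ref{prp:group}.

Applying the binary vacuum test to Eve's idlers, and recording its outcome, raises the entropy of any state by an amount in $[0,\log2]$. It therefore lowers her information by at most $\log2$. The outcome is independent of $K$, so
\begin{equation}
I(K;M,\Eve)\le2+\log2+\epsilon L,\quad\Pr[Y\ne K]\le\frac3h+\epsilon .
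\end{equation}
Against a passive Eve, each group yields $H(K|M,\Eve)-H(K|Y)$ secret nats \cite{dw,far}. This is now at least $L-6\log L-5-2\epsilon L$. After discretizing as before,
\begin{equation}
\liminf_{\eta\downarrow0}\frac{R(\eta)}\eta\ge1-\frac{6\log n+6}n-2\nu n ,
\end{equation}
and the choice of $n$ gives the claim.
\end{proof}

\subsection{Eve Collects Part of the Lost Light}

On a free-space link Eve may collect only a fraction $\eta_E\le1-\eta$ of the transmitted light, while the fraction $1-\eta-\eta_E$ reaches nobody. Pan \emph{et al.} \cite{pan} give lower and upper bounds on the secret-key capacity of this model. Theorem~\ref{thm:main} determines the capacity to first order when there is no background noise and Eve collects much more light than Bob.

\begin{proposition}
As $\eta/\eta_E\to0$, the secret-key capacity of this model with arbitrary quantum transmitters is $(1+o(1))\,\eta/\eta_E$, and laser protocols attain it to first order.
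\end{proposition}

\begin{proof}
The channel is an attenuator of transmissivity $\eta+\eta_E$ whose environment is discarded, followed by \eqref{eq:bs} with transmissivity $\eta'=\eta/(\eta+\eta_E)$. Alice could apply the attenuator herself, so the capacity is at most $-\log(1-\eta')$. On coherent states the attenuator only rescales the amplitudes, so every rate below $\Rc(\eta',\infty)$ is achievable.
\end{proof}

\section{Discussion: Toward Moderate Loss}\label{sec:discussion}

At high loss, nonclassical light offers no first-order advantage for key distribution over the pure-loss channel, at any energy. For a laser transmitter without an energy constraint, a general quantum receiver offers a factor of exactly two over linear optics.

These statements concern limits. The convergence in \eqref{eq:main} is slow, we have not optimized the constants, and we claim no improvement at the losses of present links. The receiver needs nondestructive photon-number measurements and deterministic Bell measurements. Each group requires only $O(L)$ qubits, but our proof for a general adversary also has Bob store all rounds before the public discussion begins.

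We do not know $\Rc(\eta,\infty)$ at any fixed $\eta$, or whether it is strictly smaller than $-\log(1-\eta)$. Our frames must be long and yet rarely contain a photon, so the method is confined to small $\eta$. It is also open whether Bob can exceed $\eta/2$ to first order if he completes his measurements before hearing from Alice. Finally, it would be interesting to know whether a similar scheme lets two laser transmitters attain the capacity of a link with one untrusted relay.

\appendices

\section{Proof of Proposition~\ref{prp:linear}}\label{app:linear}

We use the following theorem of Braess and Sauer \cite{bs}: the minimax risk, in relative entropy, of estimating a Bernoulli distribution from $n$ independent samples is $(1+o(1))/(2n)$.

Let $\lambda\ge0$ take finitely many values, let $Z$ be Poisson with mean $\lambda$, and let $\hat\lambda=\Ex[\lambda|Z]$. We claim that
\begin{equation}\label{eq:poisson}
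\Ex\Bigl[\lambda\log\frac\lambda{\hat\lambda}-\lambda+\hat\lambda\Bigr]\le\frac12 .
\end{equation}
To see this, let $\hat\lambda_n$ be the posterior mean of $\lambda$ given a binomial observation with parameters $n$ and $\lambda/n$. A Bayes risk is at most the minimax risk, so
\begin{equation}
n\,\Ex\,D\bigl(\mathrm{Ber}(\lambda/n)\,\big\|\,\mathrm{Ber}(\hat\lambda_n/n)\bigr)\le\tfrac12+o(1).
\end{equation}
Also, $nD(\mathrm{Ber}(x/n)\|\mathrm{Ber}(y/n))\ge x\log(x/y)-x+y\ge0$. The binomial probabilities and posterior means converge pointwise to their Poisson counterparts, and Fatou's lemma gives \eqref{eq:poisson}.

At any point of the protocol, let $M$ be the messages so far and let $\Eve$ be the light Eve has received. Let $T$ consist of $M$, Bob's randomness, and his outcomes. We follow the quantity
\begin{equation}
\Phi=I(X;T\,|\,M,\Eve),
\end{equation}
which is initially zero. By the chain rule, a public message does not increase $\Phi$, since it is a function of $(X,M)$ or of $T$. A channel use does not increase it either, since Eve's new mode can be prepared from $(X,M)$. A detection with outcome $Y$ increases $\Phi$ by $I(X;Y|T,\Eve)$.

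Given $X$ and $T$, all modes of Bob and Eve are in a product of coherent states. Fix $T$. The detected mode has amplitude $\mu=\sqrt\eta\,w^{\mathsf T}\alpha+\beta$, where $\alpha$ lists the amplitudes sent so far, and $w$ and $\beta$ are determined by $T$. Along any run of the protocol, the vectors $w$, padded with zeros, are distinct rows of a unitary matrix restricted to the $k$ signal columns. Thus
\begin{equation}\label{eq:rows}
\sum_{\text{detections}}\|w\|^2\le k .
\end{equation}

If $w=0$, the detection does not increase $\Phi$. Otherwise put $s=\eta\|w\|^2/(1-\eta)$. An interferometer and a displacement extract the state $\ket{\mu/\sqrt s}$ from $\Eve$. Let $Z$ be the outcome of the same kind of detection on this state. Since $Y$ and $\Eve$ are independent given $X$, data processing gives
\begin{equation}
I(X;Y|\Eve)\le I(X;Y|Z)\le\Ex\,D\bigl(P_{Y|X}\big\|Q_{Y|Z}\bigr)
\end{equation}
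for every kernel $Q$.

For homodyne detection we can normalize the outcomes so that $Z\sim\mathcal N(x,1)$ and $Y\sim\mathcal N(\sqrt s\,x,1)$, where $x$ is a function of $X$. The choice $Q=\mathcal N(\sqrt s\,Z,1)$ gives the bound $s/2$. For photon counting, $Z$ and $Y$ are Poisson with means $\lambda=|\mu|^2/s$ and $s\lambda$. We take $Q$ Poisson with mean $s\hat\lambda$, and \eqref{eq:poisson} again gives $s/2$.

Averaging over $T$ and using \eqref{eq:rows}, we find at the end of the protocol that
\begin{equation}
I(S_A;S_B|M,\Eve)\le\Phi\le\frac{k\eta}{2(1-\eta)} .
\end{equation}
By continuity of conditional entropy \cite{winter}, the left-hand side is at least $(1-o(1))\log|\mathcal S|-o(1)$ when the security parameter and the abort probability vanish. \hfill$\square$

\section{Proof of Lemma~\ref{lem:leak}}\label{app:leak}

\emph{Step 1: A quadratic bound.} Eve's average state $\rho$ is thermal. Its eigenvalue on the number state $\ket{\mathbf n}$ is $p_{\mathbf n}=\prod_i(1-q)q^{n_i}$. For every state $\sigma$,
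\begin{equation}\label{eq:bkm}
D(\sigma\|\rho)\le\sum_{\mathbf n,\mathbf n'}|\sigma_{\mathbf n\mathbf n'}|^2\,\frac{\log p_{\mathbf n}-\log p_{\mathbf n'}}{p_{\mathbf n}-p_{\mathbf n'}}-1,
\end{equation}
where the ratio is $1/p_{\mathbf n}$ if $p_{\mathbf n}=p_{\mathbf n'}$. This is the known bound by the Bogoliubov--Kubo--Mori metric; see, e.g., \cite{gr}. Indeed, in finite dimensions operator concavity bounds $\log\sigma-\log\rho$ by the derivative of the logarithm at $\rho$ in the direction $\sigma-\rho$. Taking the trace against $\sigma$ gives \eqref{eq:bkm}, with $\tr\sigma$ in place of $1$. The general case follows by truncating the photon number and using lower semicontinuity of relative entropy.

The probability density $\beta(\theta)=\frac\pi2\cosh^{-2}(\pi\theta)$ satisfies
\begin{equation}\label{eq:fourier}
\int\beta(\theta)e^{\mathrm ix\theta}\,\mathrm d\theta=\frac{x/2}{\sinh(x/2)}\le(1+|x|)e^{-|x|/2}.
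\end{equation}
Hence the ratio in \eqref{eq:bkm} equals
\begin{equation}\label{eq:ratio}
\int\beta(\theta)\,p_{\mathbf n}^{-1/2+\mathrm i\theta}p_{\mathbf n'}^{-1/2-\mathrm i\theta}\,\mathrm d\theta .
\end{equation}

\emph{Step 2: Reduction to a classical probability.} Put $r=q^{1/2+\mathrm i\theta}$, so that $|r|^2=q$. For one mode, summing the exponential series gives
\begin{multline}\label{eq:mehler}
\Bigl|\sum_n\langle\sqrt Nz|n\rangle\,p_n^{-1/2+\mathrm i\theta}\langle n|\sqrt Nz'\rangle\Bigr|^2\\
=\frac1{1-q}\exp\frac{2\re(r\bar zz')-q|z|^2-q|z'|^2}{1-q}.
\end{multline}
The right-hand side is the density of an $r$-correlated pair with respect to $\gamma\otimes\gamma$.

Let $P$ be the law of $U$, and let
\begin{equation}
\rho_u=\frac1{P(u)}\,\Ex\bigl[\mathbf 1\{U=u\}\proj{\sqrt N\,A}\bigr].
\end{equation}
Then $I(U;\Eve_0)=\sum_uP(u)D(\rho_u\|\rho)$. Insert $\sigma=\rho_u$ in \eqref{eq:bkm}, and use \eqref{eq:ratio} and \eqref{eq:mehler} in every mode. This yields
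\begin{equation}\label{eq:collision}
I(U;\Eve_0)\le\int\beta(\theta)\sum_u\frac{\Pr_r[U=U'=u]}{P(u)}\,\mathrm d\theta-1,
\end{equation}
where, under $\Pr_r$, the arrays $A$ and $A'$ are $r$-correlated and $U'=u(f(A'))$. The sums and integrals may be interchanged: taking absolute values replaces $\re(r\bar zz')$ by $\sqrt q\,|z||z'|$ in \eqref{eq:mehler}, and the result is still integrable against $\gamma\otimes\gamma$.

\emph{Step 3: The last factor.} For $\zeta$-correlated standard Gaussian vectors $\xi,\xi'\in\C^h$, with $|\zeta|<1$, define
\begin{equation}
\chi(\zeta)=\sum_u\frac{\Pr[u(\xi)=u(\xi')=u]}{P(u)} .
\end{equation}
Let $v_i'$ be computed from $A'$ as in \eqref{eq:f}, and set
\begin{equation}
c=\frac{v_{j-1}'^\dagger v_{j-1}}{\|v_{j-1}'\|\,\|v_{j-1}\|}.
\end{equation}
Given the first $j-1$ matrices of both arrays, $f(A)/\|v_{j-1}\|$ and $f(A')/\|v_{j-1}'\|$ are $rc$-correlated standard Gaussian vectors. The map $u$ is invariant under positive scaling. So $u(\xi)$ has law $P$, and the sum in \eqref{eq:collision} equals $\Ex\,\chi(rc)$.

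We expand $\chi$ in complex Hermite polynomials \cite{ito}. The space $L^2(\C^h,\gamma)$ is the orthogonal sum of subspaces $\mathcal H_{a,a'}$, $a,a'\ge0$, of dimensions
\begin{equation}
n_{a,a'}=\binom{a+h-1}a\binom{a'+h-1}{a'}\le h^{a+a'},
\end{equation}
and $\Ex[\psi(\xi)|\xi']=\zeta^a\bar\zeta^{a'}\psi(\xi')$ for $\psi\in\mathcal H_{a,a'}$. The functions $\mathbf 1\{u(\cdot)=u\}/\sqrt{P(u)}$ are orthonormal. Let $w_{a,a'}$ be the sum of the squared norms of their projections onto $\mathcal H_{a,a'}$. Then $w_{0,0}=1$, Bessel's inequality gives $0\le w_{a,a'}\le n_{a,a'}$, and
\begin{equation}\label{eq:series}
\chi(\zeta)=\sum_{a,a'}w_{a,a'}\,\zeta^a\bar\zeta^{a'} .
\end{equation}
On the unit disk, the map $c\mapsto c^a\bar c^{a'}$ is Lipschitz with constant $a+a'$. Since $\sum n_{a,a'}x^{a+a'}=(1-x)^{-2h}$, we get
\begin{align}
|\chi(rc)-\chi(r^j)|&\le|c-r^{j-1}|\sum_{a,a'}(a+a')\,n_{a,a'}\,q^{(a+a')/2}\nonumber\\
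&\le\frac{2h\,|c-r^{j-1}|}{(1-\sqrt q)^{2h+1}} .\label{eq:lip}
\end{align}

\emph{Step 4: The first $j-1$ factors.} Let $C_i=v_i'^\dagger v_i$, so that $C_0=1$. Given the first $i-1$ matrices of both arrays, $C_i$ is an average of $m$ independent terms $\bar x'x$. Here $(x,x')$ is a circular complex Gaussian pair with variances $\|v_{i-1}\|^2$ and $\|v_{i-1}'\|^2$ and with $\Ex[\bar x'x]=rC_{i-1}$. The variance of such a term is the product of the two variances. By \eqref{eq:vmom} and the Cauchy--Schwarz inequality,
\begin{equation}
\Ex|C_i-r^i|^2\le\Ex|C_{i-1}-r^{i-1}|^2+\frac{(1+1/m)^{i-1}}m .
\end{equation}
Summing over $i$ and using $m\ge j$,
\begin{equation}
\Ex|C_{j-1}-r^{j-1}|^2\le\delta\triangleq\Bigl(1+\frac1m\Bigr)^{j-1}-1\le\frac{2(j-1)}m .
\end{equation}
By \eqref{eq:vmom}, both $\|v_{j-1}\|^2$ and $\|v'_{j-1}\|^2$ have mean $1$ and variance $\delta$. Their geometric mean lies between them, and $|c|\le1$, so
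\begin{equation}
|c-C_{j-1}|\le\bigl|1-\|v_{j-1}\|^2\bigr|+\bigl|1-\|v'_{j-1}\|^2\bigr| .
\end{equation}
Therefore $\Ex|c-r^{j-1}|\le3\sqrt\delta\le5\sqrt{(j-1)/m}$ for every $\theta$. By \eqref{eq:lip}, replacing $\Ex\,\chi(rc)$ with $\chi(r^j)$ in \eqref{eq:collision} costs at most the second term of \eqref{eq:leak}.

\emph{Step 5: Averaging over $\theta$.} We have $r^j=e^{-L/2-\mathrm i\theta L}$. For fixed $\theta$, the difference $\chi(r^j)-1$ can be of order $e^{-L/2}$. The average over $\theta$ supplies a second factor $e^{-L/2}$. Indeed, by \eqref{eq:series} and \eqref{eq:fourier},
\begin{multline}
\int\beta(\theta)\chi(r^j)\,\mathrm d\theta-1\\
\le\sum_{(a,a')\ne(0,0)}h^{a+a'}\bigl(1+|a-a'|L\bigr)e^{-L\max\{a,a'\}} .
\end{multline}
There are $2n+1$ pairs with $\max\{a,a'\}=n$. With $x=h^2e^{-L}\le1/4$, the last sum is at most
\begin{equation}
(1+L)\sum_{n\ge1}n(2n+1)x^n=(1+L)\frac{x(3+x)}{(1-x)^3}\le8(1+L)x .
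\end{equation}
This is the first term of \eqref{eq:leak}. \hfill$\square$

\section{Proof of Proposition~\ref{prp:general}}\label{app:general}

Write $H_0=H(K|M,\Eve)$ and $H_1=H(K|Y,M)$ for the passive values, and fix a small $\delta>0$.

\emph{One round.} On receiving a round, Bob tests whether his state lies in the span of the vectors $\ket{\sqrt\eta\,\alpha_x}$. If it does not, he replaces it with a fixed state orthogonal to that span. This has no effect on the channel \eqref{eq:bs}, and it makes his system $\mathbb B$ finite-dimensional under every attack. Alice's preparation is equivalent to preparing $\sum_x\sqrt{P(x)}\,e_x\otimes\ket{\alpha_x}$ and later measuring the first register $\mathbb A$. Eve cannot change its marginal $\sigma^{\mathbb A}$.

Let $\Sigma$ be the compact set of states on $\mathbb{AB}$ with this marginal. For $\sigma\in\Sigma$, let $H_\sigma$ be the value of $H(K|M,\Eve)$ when $\Eve$ purifies $\sigma$. This is continuous in $\sigma$, by Uhlmann's theorem and \cite{winter}. In a \emph{test}, Alice announces $x$ and Bob measures the projector onto $\ket{\sqrt\eta\,\alpha_x}$. Let $t(\sigma)$ be the probability that he does not find this state.

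If $t(\sigma)=0$, every purification of $\sigma$ has the form $\sum_x\sqrt{P(x)}\,e_x\otimes\ket{\sqrt\eta\,\alpha_x}\otimes\psi_x$. The constraint on the marginal reads
\begin{equation}
\langle\sqrt\eta\,\alpha_x|\sqrt\eta\,\alpha_{x'}\rangle\;\psi_x^\dagger\psi_{x'}=\langle\alpha_x|\alpha_{x'}\rangle .
\end{equation}
Coherent states are never orthogonal, so the $\psi_x$ have the same Gram matrix as the states $\ket{\sqrt{1-\eta}\,\alpha_x}$. Thus $H_\sigma=H_0$. By compactness there is $t_0>0$ such that
\begin{equation}\label{eq:rigid}
t(\sigma)\le2t_0\quad\Longrightarrow\quad H_\sigma\ge H_0-\delta .
\end{equation}

\emph{The protocol.} Alice sends $n$ rounds. After Bob has acknowledged all of them, they apply a public random permutation to the rounds. Each round is then publicly declared a test with probability $\delta$, independently of the others. In a test round Bob announces the result and the raw keys are set to a constant. The other rounds are completed as prescribed. The protocol aborts if more than $\delta t_0n$ tests fail.

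Alice next sends a Slepian--Wolf syndrome of $K^n$ of $n(H_1+\delta)$ nats, and a two-universal hash of $n\delta$ nats with which Bob checks his decoding. They abort if the check fails. Otherwise they apply two-universal hashing to obtain keys of $n(H_*-H_1-3\delta)$ nats, where
\begin{equation}
H_*=(1-\delta)(H_0-\delta)-\delta .
\end{equation}
On the channel \eqref{eq:bs} no test fails, and decoding succeeds with probability tending to one. Under any attack, the probability of accepting unequal keys is exponentially small. It remains to prove secrecy.

\emph{Identical attacks.} We use standard properties of the smooth min-entropy \cite{tomamichel}, applied to the subnormalized state in which the protocol has not aborted. Suppose the state is $\sigma^{\otimes n}$ with $\sigma\in\Sigma$, and Eve holds a purification. If $t(\sigma)>2t_0$, Hoeffding's inequality shows that the tests are passed with exponentially small probability. Otherwise, by \eqref{eq:rigid} and the quantum asymptotic equipartition property, the smooth min-entropy of $K^n$ given Eve's system and the messages of the $n$ rounds is at least $nH_*$, with an exponentially small smoothing parameter.

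In both cases, the state that passes the tests is within $e^{-cn}$ of a subnormalized state with conditional min-entropy at least $nH_*$. The constant $c>0$ does not depend on $\sigma$, because the error term of the equipartition property is controlled by the alphabet size of $K$.

\emph{General attacks.} We use the de Finetti reduction with a fixed marginal \cite[Sec.~III]{nahar}. Let $\mathcal F$ be a permutation-invariant difference of maps on $\mathbb A^n\mathbb B^n$; the difference between the real and ideal versions of a protocol that begins with a public random permutation is such a map. For every state $\rho$ on $\mathbb A^n\mathbb B^n\Eve$ with marginal $(\sigma^{\mathbb A})^{\otimes n}$, there is a mixture $\tau$ of states $\sigma^{\otimes n}$, $\sigma\in\Sigma$, such that
\begin{equation}\label{eq:definetti}
\|(\mathcal F\otimes\mathrm{id})(\rho)\|_1\le\kappa_n\,\|(\mathcal F\otimes\mathrm{id})(\tilde\tau)\|_1 .
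\end{equation}
Here $\tilde\tau$ is any purification of $\tau$, and $\kappa_n=\binom{n+x-1}n$ with $x=(\dim\mathbb A\,\dim\mathbb B)^2$. In particular, $\kappa_n$ is polynomial in $n$.

By Carath\'eodory's theorem, $\tau=\sum_ip_i\sigma_i^{\otimes n}$ with at most $\kappa_n+1$ terms. Choose the purification $\sum_i\sqrt{p_i}\,\psi_i^{\otimes n}\otimes e_i\otimes e_i$, where $\psi_i$ purifies $\sigma_i$. Without its last register, this is a mixture of identical attacks whose label is known to Eve, so the preceding min-entropy bound holds for it. Giving Eve the last register lowers the smooth min-entropy by at most $2\log(\kappa_n+1)$. The syndrome and the check lower it by at most $n(H_1+2\delta)+O(1)$.

The remaining smooth min-entropy exceeds the key length by $n\delta-o(n)$. By the leftover hash lemma, the secrecy error for $\tilde\tau$ is exponentially small. By \eqref{eq:definetti}, the same holds uniformly over all attacks. Letting $\delta\downarrow0$ gives \eqref{eq:general}. \hfill$\square$

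\end{document}
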